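\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,tmargin=3.2cm,bmargin=3.2cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BY}{{\mathbb Y}}
\newcommand{\SR}{{\mathcal S}}
\newcommand{\TR}{{\mathcal T}}
\newcommand{\DR}{{\mathcal D}}
\newcommand{\ER}{{\mathcal E}}
\newcommand{\MR}{{\mathcal M}}
\newcommand{\pl}{\partial}
\newcommand{\vr}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1:\/} }{\qed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

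\title{Third-order PDEs for non-intersecting Brownian motions
and the Pearcey process with inliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ non-intersecting Brownian motions leave from $q$ points and be forced to $p$ points, with arbitrary
multiplicities. We study the probability that they pass through given windows at $m$ given times. For $q=1$, Adler,
Del\'epine, van Moerbeke and Vanhaecke found a PDE of order $p+2$ for this probability. For general $p$ and $q$, a
PDE was known to exist when $m=1$, but not in explicit form. We give explicit PDEs of order three for all $m$ and
all $(p,q)\neq(1,1)$; their size does not grow with $p$ and $q$. When $q=1$ or $m\geq2$, no equation of lower order
in the same operators holds for all windows, unless all starting points or all target points are simple.

We also prove the conjecture of the same authors on the Pearcey process with inliers, for any number of times and
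of inliers: the last column of their $p\times p$ Wronskian vanishes by itself, so that this process too is governed
by a single third-order equation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $x_1(t)<\dots<x_N(t)$, $0<t<1$, be non-intersecting Brownian motions on $\BR$, with transition density
$(\pi t)^{-1/2}e^{-(x-x')^2/t}$. Label the $q$ starting points by $\SR=\{1-q,\dots,0\}$ and the $p$ target points
by $\TR=\{1,\dots,p\}$. For $i\in\SR$, $n_i$ particles leave from $\beta_i$ at $t=0$, and for $j\in\TR$, $n_j$
particles end at $\beta_j$ at $t=1$. Here $\beta_{1-q}<\dots<\beta_0$, $\beta_1<\dots<\beta_p$ and
$\sum_\SR n_i=\sum_\TR n_j=N$. Given times $0=t_0<t_1<\dots<t_m<t_{m+1}=1$ and windows $\tilde E_k$, each a finite
union of intervals of positive length, the object of this paper is the probability
\begin{equation}\label{prob}
 \BP_n:=\BP\Bigl(\,\bigcap_{k=1}^m\{\mbox{all }x_i(t_k)\in\tilde E_k\}\Bigr).
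\end{equation}
As in \cite{ADMV}, put $\sigma_k^{-1}:=(t_k-t_{k-1})^{-1}+(t_{k+1}-t_k)^{-1}$, and regard $\BP_n$ as a function of
\begin{equation}\label{variables}
 E_k:=\sqrt{\frac2{\sigma_k}}\,\tilde E_k,\qquad
 c_k:=\frac{\sqrt{\sigma_k\sigma_{k+1}}}{t_{k+1}-t_k},\qquad
 b_i:=\begin{cases}\sqrt{2\sigma_1}\,\beta_i/t_1,&i\in\SR,\\
 \sqrt{2\sigma_m}\,\beta_i/(1-t_m),&i\in\TR.\end{cases}
\end{equation}
We write $\BE=E_1\times\dots\times E_m$. For $q=1$, $\BP_n$ is also the probability that the spectra of a chain of
$m$ Gaussian Hermitian matrices, with couplings $c_1,\dots,c_{m-1}$ and an external source, lie in $E_1,\dots,E_m$.

For $q=1$, $p=2$ and one time, Adler and van Moerbeke \cite{AvM} found a fourth-order PDE for $\ln\BP_n$. The main
theorem of Adler, Del\'epine, van Moerbeke and Vanhaecke \cite[Theorem 1.1]{ADMV} covers $q=1$ and all $p$ and $m$.
Their equation is a near-Wronskian of size $p+1$, with derivatives up to order $p+2$. For arbitrary $q$ and one
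time, Adler, van Moerbeke and Vanderstichelen \cite[Theorem 1.1]{AMVs} proved by a counting argument that some PDE
exists. Their bound on its order is $6,7,8$ for $p+q=4,5,6$, and they refine the elimination when $p=q=2$; the
explicit form of the general equation was left open. The main result of the present paper is that
{\em order three suffices} for all $m$ and all $(p,q)\neq(1,1)$, with equations short enough to be displayed.

\medbreak
The following {\bf notation} is used throughout.

(i) $\Gamma$ is the inverse of the symmetric tridiagonal $m\times m$ matrix with diagonal entries $1$ and
off-diagonal entries $-c_1,\dots,-c_{m-1}$, and $\gamma:=\Gamma_{1m}$. It is the covariance matrix of one rescaled
Brownian bridge, so its entries are positive.

(ii) For a vector $u$, put $\pl_u=\sum\pl/\pl u_i$ and $\vr_u=\sum u_i\,\pl/\pl u_i$. For a union of intervals $E$,
the operators $\pl_E$ and $\vr_E$ refer to the vector of its finite boundary points. Given a derivation $'$, put
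$\{f,g\}=f'g-fg'$.

(iii) $\pl_i:=\pl/\pl b_i$ for $i\in\SR\cup\TR$. For $m\geq2$,
\[
 \vr_0:=\vr_{E_1}-\sum_{i\in\SR}b_i\pl_i-c_1\frac\pl{\pl c_1},\qquad
 \vr_m:=\vr_{E_m}-\sum_{j\in\TR}b_j\pl_j-c_{m-1}\frac\pl{\pl c_{m-1}},
\]
while for $m=1$ we put $\vr_0=\vr_m:=\vr_{E_1}-\sum_{\SR\cup\TR}b_i\pl_i$.

(iv) We let the $b_i$ vary freely. In \cite{ADMV,AMVs} they are subject to constraints
$\sum_\SR\kappa_ib_i=\sum_\TR\kappa_jb_j=0$, where $\sum_\SR\kappa_i=\sum_\TR\kappa_j=1$. To read the equations
below in that setting, replace $\pl_i$ and $\pl_j$, wherever they act on $\ln\BP_n$, by
\begin{equation}\label{subst}
 \pl_i-\kappa_i\Bigl(\sum_{i'\in\SR}\pl_{i'}+\sum_{k=1}^m\Gamma_{1k}\pl_{E_k}\Bigr),\qquad
 \pl_j-\kappa_j\Bigl(\sum_{j'\in\TR}\pl_{j'}+\sum_{k=1}^m\Gamma_{mk}\pl_{E_k}\Bigr),
\end{equation}
for $i\in\SR$ and $j\in\TR$. These operators are tangent to the constraints, and the replacement is justified by
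Proposition \ref{prop:Vir}.\footnote{The matrix $\mathcal J$ of \cite{ADMV} is $-\Gamma$, and the operator called
$\pl_j$ there is minus the second operator in (\ref{subst}).}

\begin{theorem}\label{th:one}
Let all particles leave from the origin ($q=1$, $b_0=0$), and set $':=-\sum_{k=1}^m\Gamma_{1k}\pl_{E_k}$. For any
two distinct targets $k,\ell\in\TR$, the function $\ln\BP_n$ satisfies the third-order PDE
\begin{equation}\label{PDE1}
 \Bigl(2F_kF_\ell\,\dot H-(F_kG_\ell+F_\ell G_k)\,H'\Bigr)^2
 =\{F_k,F_\ell\}^2\Bigl(H'^{\,2}+4F_kF_\ell H\Bigr),
\end{equation}
where
\begin{equation}\label{FGH}
\begin{aligned}
 F_j&:=(\pl_j\ln\BP_n)'+\gamma n_j,&
 G_j&:=(\delta_{1,m}-\vr_0)\,\pl_j\ln\BP_n+2\gamma^2n_jb_j,\\
 H&:=\pl_k\pl_\ell\ln\BP_n+\frac{n_kn_\ell}{(b_k-b_\ell)^2},\qquad&
 \dot H&:=(2\delta_{1,m}-\vr_0)H.
\end{aligned}
\end{equation}
\end{theorem}

In place of one equation of order $p+2$ there are thus $\binom p2$ equations of order three. The next theorem
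allows any number of starting points. It involves the explicit $N\times N$ determinant
\begin{equation}\label{Z}
 Z:=\det\Bigl(\pl_i^{\,r}\pl_j^{\,s}\,e^{\gamma b_ib_j}\Bigr)_{(i,r),(j,s)},\qquad
 i\in\SR,\ 0\leq r<n_i,\quad j\in\TR,\ 0\leq s<n_j,
\end{equation}
which does not depend on the windows.

\begin{theorem}\label{th:many}
Let $p+q\geq4$, and let $\nabla_1,\dots,\nabla_4$ be any four of the operators $\pl_i$, $i\in\SR\cup\TR$. Put
\[
 W:=\ln\BP_n+\ln|Z|,\qquad W_{rs}:=\nabla_r\nabla_sW,\qquad T_r:=\Bigl(\prod_{s\neq r}\nabla_s\Bigr)W.
\]
Then $\ln\BP_n$ satisfies the third-order PDE
\begin{equation}\label{PDE2}
 \det\begin{pmatrix}
 W_{12}T_2&W_{13}T_3&W_{14}T_4&T_2T_3T_4-2T_1W_{12}W_{13}W_{14}\\
 W_{12}T_1&W_{24}T_4&W_{23}T_3&T_1T_3T_4-2T_2W_{12}W_{23}W_{24}\\
 W_{34}T_4&W_{13}T_1&W_{23}T_2&T_1T_2T_4-2T_3W_{13}W_{23}W_{34}\\
 W_{34}T_3&W_{24}T_2&W_{14}T_1&T_1T_2T_3-2T_4W_{14}W_{24}W_{34}
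 \end{pmatrix}=0.
\end{equation}
\end{theorem}

With $m=1$ and the replacement (\ref{subst}) for $\kappa_i=1/q$, $\kappa_j=1/p$, this is an explicit equation of
the kind whose existence was shown in \cite{AMVs}. Since time reversal exchanges $p$ and $q$, the two theorems
cover every $(p,q)\neq(1,1)$. The order cannot be lowered further, in the following sense.

\begin{theorem}\label{th:sharp}
Assume $m\geq2$ or $q=1$, and fix the $b_i$ and $c_k$. Let $L_1,\dots,L_d$ be the list
\[
 \pl_{1-q},\dots,\pl_p,\ \vr_0,\ \vr_m\quad\mbox{if }m\geq2,\qquad\quad
 \pl_1,\dots,\pl_p,\ \vr_0\quad\mbox{if }m=q=1.
\]
If some starting point and some target point each carry at least two particles, then the vectors
\begin{equation}\label{jet}
 \bigl(\ln\BP_n,\ L_\alpha\ln\BP_n,\ L_\alpha L_{\alpha'}\ln\BP_n\bigr)_{1\leq\alpha\leq\alpha'\leq d},
\end{equation}
obtained by varying $\BE$, form a set with non-empty interior. Hence no non-trivial polynomial PDE of order at most
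two in these operators, with coefficients depending only on the $b_i$, $c_k$ and $n_i$, holds for all $\BE$.

If instead all starting points or all target points are simple, there is such a PDE, namely the diffusion equation.
\end{theorem}

The proofs of Theorems \ref{th:one} and \ref{th:many} use the Karlin--McGregor formula, the Galilean and scaling
invariance of Brownian motion, and Cramer's rule. Two of the underlying structures are known. First, the moment
determinant behind $\BP_n$ is a multi-component KP tau function \cite{AMVmops}, and Proposition \ref{prop:B} below
is an elementary form of the Darboux system contained in that hierarchy. In three variables this system amounts to
a scalar PDE of order six; see Xue, Ferapontov and Pavlov \cite{XFP}. The order drops to three here because each of
our equations uses four directions. Second, the polynomial in (\ref{PDE2}) is Nanson's relation among the principal
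minors of a $4\times4$ matrix \cite{Nanson}, which we take in the form given by Lin and Sturmfels \cite{LS}.

\medbreak
\noindent{\bf Pearcey process with inliers}: Let the particles leave from $0$. Send $n$ of them to each of
$\pm\sqrt n$, and $n_\ell$ of them to $-u_\ell(n/2)^{1/4}$ for $1\leq\ell\leq p-2$. Let $\tau_1<\dots<\tau_m$, and
let the $E_j$ now be finite unions of compact intervals. By \cite[Theorem 1.3]{ADMV}, the probability that for
every $j$ no particle lies in $E_j/(4(n/2)^{1/4})$ at time $\frac12+\tau_j/(4\sqrt{2n})$ tends, as $n\to\infty$, to
\begin{equation}\label{Fred}
 e^{\BQ}:=\det\Bigl(1-\bigl(\chi_{E_i}K_{ij}\chi_{E_j}\bigr)_{1\leq i,j\leq m}\Bigr),
\end{equation}
where, with contours recalled in Section \ref{sec:Pearcey},
\begin{equation}\label{kernel}
\begin{aligned}
 K_{ij}(X,Y)&=\frac1{(2\pi\ii)^2}\iint\frac{e_j(U,Y)}{e_i(V,X)}\,\frac{dU\,dV}{U-V}
 -{\bf 1}_{i<j}\,\frac{e^{-(X-Y)^2/2(\tau_j-\tau_i)}}{\sqrt{2\pi(\tau_j-\tau_i)}},\\
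 e_j(U,Y)&=e^{-U^4/4+\tau_jU^2/2-UY}\prod_{\ell=1}^{p-2}(U+u_\ell)^{n_\ell}.
\end{aligned}
\end{equation}
The same theorem states that a $p\times p$ Wronskian vanishes, the last of its $p$ functions being the expression
$\BX$ below. Conjecture 1.5 of \cite{ADMV} asserts that $\BX$ itself is zero. This was known without inliers
\cite{AOvM}, \cite[Corollary 1.4]{ADMV}. Adler, Cafasso and van Moerbeke \cite{ACvM} proved it for one time and one
inlier location ($m=1$, $p=3$), and listed the multi-time case as the first of their open questions. We prove the
conjecture in full.

\begin{theorem}\label{th:Pearcey}
Put
\[
 \pl_\BE:=\sum_{j=1}^m\pl_{E_j},\qquad \DR:=\pl_u-\sum_{j=1}^m\tau_j\pl_{E_j},\qquad
 \ER:=\sum_{j=1}^m\vr_{E_j}+2\vr_\tau-\vr_u.
\]
For all $m\geq1$, $p\geq2$ and all multiplicities $n_\ell$, the determinant (\ref{Fred}) is positive, and
\begin{equation}\label{X}
 \BX:=(\ER-2)\pl_\BE^2\BQ+4\DR\pl_\BE\pl_\tau\BQ+8\pl_\tau^3\BQ
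 +4\bigl\{\pl_\BE\pl_\tau\BQ,\pl_\BE^2\BQ\bigr\}_{\pl_\BE}=0.
\end{equation}
More precisely, $3\BX=2\pl_\tau\BY_1-\pl_\BE\BY_2$, where
\begin{align}
 \BY_1&:=\pl_\BE^4\BQ+6(\pl_\BE^2\BQ)^2+12\pl_\tau^2\BQ+4\pl_\BE\DR\BQ=0,\label{Y1}\\
 \BY_2&:=2\pl_\BE^3\pl_\tau\BQ+12(\pl_\BE^2\BQ)(\pl_\BE\pl_\tau\BQ)-4\pl_\tau\DR\BQ-3\pl_\BE\ER\BQ=0.\label{Y2}
\end{align}
\end{theorem}

For $m=1$, $p=3$, these three equations are in \cite[Theorem 1.1]{ACvM}, and the plan of combining two KP equations
with two Virasoro constraints comes from that paper. What lets us treat several times is the choice of
deformation: it acts on the integration variables $U,V$ and leaves the Gaussian part of the kernel alone. These are
also the spectral variables in the Riemann--Hilbert approach of Bertola and Cafasso \cite{BC}.

\section{Non-intersecting Brownian motions and a moment determinant}

With two small deformation parameters $y$ and $z$, define
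\[
 \mu(a,b):=\int_\BE\exp\Bigl(-\frac12\sum_{k=1}^mw_k^2+\sum_{k=1}^{m-1}c_kw_kw_{k+1}
 +aw_1+bw_m+yw_1^2+zw_m^2\Bigr)\,dw.
\]
Let $\hat M$ be the matrix with entries
\[
 \hat M_{(i,r),(j,s)}:=\pl_a^r\pl_b^s\mu(b_i,b_j),\qquad
 i\in\SR,\ 0\leq r<n_i+4,\quad j\in\TR,\ 0\leq s<n_j+4.
\]
Let $M$ be its $N\times N$ submatrix with $r<n_i$ and $s<n_j$, and put $D=D(\BE):=\det M$.

Write $f_{(i,r)}(w)=w^re^{b_iw}$ for $i\in\SR\cup\TR$. By the confluent form of the Karlin--McGregor formula
\cite{KM}, the rescaled positions $w_{k,1}<\dots<w_{k,N}$ at the times $t_k$ have a joint density proportional to
\[
 \det\bigl(f_\rho(w_{1,\alpha})\bigr)\prod_{k=1}^{m-1}\det\bigl(e^{c_kw_{k,\alpha}w_{k+1,\alpha'}}\bigr)\,
 \det\bigl(f_\sigma(w_{m,\alpha})\bigr)\prod_{k,\alpha}e^{-w_{k,\alpha}^2/2},
\]
where $\rho$ runs over the rows and $\sigma$ over the columns of $M$. Real exponential polynomials form Chebyshev
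systems, so none of these determinants vanishes on ordered configurations. Applying Andr\'eief's identity $m$
times, we get $D\neq0$ and
\begin{equation}\label{ratio}
 \BP_n=D(\BE)/D(\BR^m)
\end{equation}
at $y=z=0$. We use (\ref{ratio}) to define $\BP_n$ for small $y,z$, and we put $Q:=\ln|D(\BE)|$.

By Leibniz's rule, multiplying $\mu$ by $g(a)h(b)$ multiplies $M$ on both sides by triangular matrices, so that
\begin{equation}\label{gauge}
 D\mapsto D\prod_{i\in\SR}g(b_i)^{n_i}\prod_{j\in\TR}h(b_j)^{n_j}.
\end{equation}
For $\BE=\BR^m$ and $y=z=0$, the function $\mu$ is a constant times
$\exp(\frac12\Gamma_{11}a^2+\gamma ab+\frac12\Gamma_{mm}b^2)$. Hence, up to a term independent of the $b_i$,
\begin{equation}\label{full}
 \ln|D(\BR^m)|=\frac{\Gamma_{11}}2\sum_{i\in\SR}n_ib_i^2+\frac{\Gamma_{mm}}2\sum_{j\in\TR}n_jb_j^2+\ln|Z|.
\end{equation}
If $q=1$, then $\pl_0^re^{\gamma b_0b_j}=(\gamma b_j)^re^{\gamma b_0b_j}$, and $Z$ reduces to a confluent
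Vandermonde determinant:
\begin{equation}\label{Z1}
 \ln|Z|=\gamma b_0\sum_{j\in\TR}n_jb_j+\sum_{1\leq k<\ell\leq p}n_kn_\ell\ln(b_\ell-b_k)+\mbox{const}.
\end{equation}
For $y\neq0$ the same formulas hold with $\Gamma$ replaced by $(\Gamma^{-1}-2y\,e_1e_1^\top)^{-1}$. The derivative
of the $(m,m)$ entry of this matrix at $y=0$ is $2\gamma^2$.

\section{The Virasoro constraints}

We need only the constraints which express Galilean and scaling invariance. If $\vr$ is an Euler operator,
$\lambda^\vr$ denotes the dilation it generates.

\begin{proposition}\label{prop:Vir}
At $y=z=0$,
\begin{equation}\label{Galilei}
 \Bigl(\sum_{i\in\SR}\pl_i+\sum_{k=1}^m\Gamma_{1k}\pl_{E_k}\Bigr)\BP_n=0,\qquad
 \Bigl(\sum_{j\in\TR}\pl_j+\sum_{k=1}^m\Gamma_{mk}\pl_{E_k}\Bigr)\BP_n=0.
\end{equation}
Moreover, provided $yz=0$ in the case $m=1$,
\begin{equation}\label{dilation}
 \BP_n(y,z)=(1-2y)^{\vr_0/2}(1-2z)^{\vr_m/2}\,\BP_n(0,0).
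\end{equation}
\end{proposition}

\begin{proof}
Replace $a$ by $a+h$ and each $E_k$ by $E_k+h\Gamma_{1k}$. The substitution $w\mapsto w+h\Gamma e_1$ shows that
$\mu(a,b)$ is multiplied by $\exp(h\Gamma_{11}a+h\gamma b+\frac12h^2\Gamma_{11})$. By (\ref{gauge}), $D$ is
multiplied by a factor independent of $\BE$, which cancels in (\ref{ratio}). Differentiating in $h$ gives the first
identity in (\ref{Galilei}). The second follows in the same way, with $e_m$ in place of $e_1$.

Let $\lambda=\sqrt{1-2y}$. The substitution $w_1\mapsto w_1/\lambda$ removes $y$ from $\mu$. It replaces $E_1$ by
$\lambda E_1$ and $a$ by $a/\lambda$, and it divides $c_1$ (or $b$, when $m=1$) by $\lambda$. Apart from this, $D$
only acquires a power of $\lambda$, which cancels in (\ref{ratio}). The same argument with $w_m$ removes $z$.
\end{proof}

The two operators in (\ref{Galilei}) commute with all $\pl_i$ and $\pl_{E_k}$. They therefore annihilate all
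derivatives of $\ln\BP_n$ in these directions. This justifies (\ref{subst}), and it shows that for $q=1$ the
operator $'$ of Theorem \ref{th:one} acts on such derivatives as $\pl_0$.

\begin{proposition}\label{prop:FGH}
Let $q=1$. At $b_0=y=z=0$, the functions (\ref{FGH}) are
\[
 F_j=\pl_0\pl_jQ,\qquad G_j=\pl_y\pl_jQ,\qquad H=\pl_k\pl_\ell Q,\qquad \dot H=\pl_y\pl_k\pl_\ell Q,
\]
and $F_j'=\pl_0^2\pl_jQ$, $H'=\pl_0\pl_k\pl_\ell Q$.
\end{proposition}

\begin{proof}
Write $Q=\ln\BP_n+\ln|D(\BR^m)|$. By (\ref{full}) and (\ref{Z1}), the second term contributes
\[
 \gamma n_j,\qquad 2\gamma^2n_jb_j,\qquad \frac{n_kn_\ell}{(b_k-b_\ell)^2},\qquad0,\qquad0,\qquad0
\]
to the six derivatives. For the first term, (\ref{dilation}) gives $\pl_y\ln\BP_n=-\vr_0\ln\BP_n$. It remains to
note that $\pl_j\vr_0=(\vr_0-\delta_{1,m})\pl_j$ for $j\in\TR$, and that $2\delta_{1,m}-\vr_0$ annihilates
$(b_k-b_\ell)^{-2}$.
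\end{proof}

\section{Third-order PDEs for the transition probability}

We first express the derivatives of $Q$ through the entries of a single matrix, and then eliminate these entries.

By the {\em line} $(i,r)$ of $\hat M$ we mean a row if $i\in\SR$ and a column if $i\in\TR$. Consider three
operations on the minor $D$, each of which replaces one line and keeps the others in place:
\[
 R_i:\ (i,n_i-1)\to(i,n_i),\qquad R_i^+:\ (i,n_i-1)\to(i,n_i+1),\qquad R_i^-:\ (i,n_i-2)\to(i,n_i).
\]
If $n_i=1$, set $R_i^-D=0$. The operator $\pl_i$ sends the line $(i,r)$ to $(i,r+1)$. The operator $\pl_y$ raises
the second index of every row by two, and $\pl_z$ does the same for the columns. Since determinants with a repeated
line vanish,
\begin{equation}\label{R}
\begin{aligned}
 \pl_iD&=R_iD,&\pl_i^2D&=(R_i^+-R_i^-)D,\\
 \pl_yD&=\sum_{i\in\SR}(R_i^++R_i^-)D,\qquad&\pl_zD&=\sum_{j\in\TR}(R_j^++R_j^-)D.
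\end{aligned}
\end{equation}
For the same reason, $\pl_k$ acts as $R_k$ on any minor obtained from $D$ by operations with indices other
than $k$.

\begin{proposition}\label{prop:B}
There are functions $B_{ij}$, $i,j\in\SR\cup\TR$, such that $B_{ii}=\pl_iQ$ and, for distinct $i,k,\ell$ and
$(\rho,\sigma)=(i,i)$,
\begin{equation}\label{cycles}
 \pl_kB_{\rho\sigma}=-B_{\rho k}B_{k\sigma},\qquad
 \pl_k\pl_\ell B_{\rho\sigma}=B_{\rho k}B_{k\ell}B_{\ell\sigma}+B_{\rho\ell}B_{\ell k}B_{k\sigma}.
\end{equation}
If $q=1$ and $N\geq2$, there are further functions $B_{*j}$ and $B_{j*}$, $0\leq j\leq p$, such that
\begin{equation}\label{star}
 B_{*0}+B_{0*}=\pl_yQ,\qquad B_{*0}-B_{0*}=\pl_0^2Q+(\pl_0Q)^2,
\end{equation}
and (\ref{cycles}) also holds for $(\rho,\sigma)=(*,0)$ and $(0,*)$, with $k,\ell\in\TR$ distinct.
\end{proposition}

\begin{proof}
Form a square matrix $\mathsf A$ of size $N+4q$ from the $N$ columns $(j,s)$, $s<n_j$, of $\hat M$ and the $4q$
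unit vectors $e_{(i,r)}$, $i\in\SR$, $r\geq n_i$. Then $\det\mathsf A=\pm D$, with a sign depending only on the
multiplicities.

Replacing a column of $M$ amounts to replacing the same column of $\mathsf A$. Replacing a row $\rho$ of $M$ by a
row $\rho'$ outside $M$ amounts to replacing the column $e_{\rho'}$ of $\mathsf A$ by $-e_\rho$. To see this,
interchange the rows $\rho,\rho'$ of $\hat M$, form $\mathsf A$, and interchange the same two rows of $\mathsf A$.
The argument applies equally to several simultaneous operations with distinct indices.

So each $R_i$ puts a vector $v_i$ in a column position $\pi_i$ of $\mathsf A$. For $q=1$, the operation $R_0$ puts
$v_0=-e_{(0,N-1)}$ in the position $\pi_0$ of $e_{(0,N)}$. The operation $R_0^+$ puts the {\em same vector} in the
position $\pi_*$ of $e_{(0,N+1)}$, and $R_0^-$ puts $v_*:=-e_{(0,N-2)}$ in the {\em same position} $\pi_0$. Define
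\[
 B_{\rho\sigma}:=(\mathsf A^{-1}v_\sigma)_{\pi_\rho}.
\]
By Cramer's rule, putting $v_{\sigma_1},\dots,v_{\sigma_r}$ in distinct positions
$\pi_{\rho_1},\dots,\pi_{\rho_r}$ multiplies $\det\mathsf A$ by $\det(B_{\rho_\alpha\sigma_{\alpha'}})$. With
(\ref{R}), this gives $B_{ii}=\pl_iQ$ and (\ref{star}). It also gives
$\pl_k\pl_\ell D=D(B_{kk}B_{\ell\ell}-B_{k\ell}B_{\ell k})$ and
\[
 \pl_k(DB_{\rho\sigma})=D\begin{vmatrix}B_{\rho\sigma}&B_{\rho k}\\B_{k\sigma}&B_{kk}\end{vmatrix},\qquad
 \pl_k\pl_\ell(DB_{\rho\sigma})=D\begin{vmatrix}B_{\rho\sigma}&B_{\rho k}&B_{\rho\ell}\\
 B_{k\sigma}&B_{kk}&B_{k\ell}\\B_{\ell\sigma}&B_{\ell k}&B_{\ell\ell}\end{vmatrix}.
\]
Expanding the left-hand sides by Leibniz's rule yields (\ref{cycles}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
Put $\tilde F_j:=F_j'+2F_j\,\pl_0Q$, so that $\{F_k,F_\ell\}=\tilde F_kF_\ell-F_k\tilde F_\ell$. By Propositions
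\ref{prop:FGH} and \ref{prop:B},
\[
 F_j=-B_{0j}B_{j0},\qquad G_j=-B_{*j}B_{j0}-B_{0j}B_{j*},\qquad \tilde F_j=-B_{*j}B_{j0}+B_{0j}B_{j*},
\]
and $H$, $H'$, $\dot H$ are polynomials in the $B$'s as well. We show that (\ref{PDE1}) is an identity in these
variables. For this we may assume them to be non-zero. Put
\[
 \lambda_j=\frac{B_{*j}}{B_{0j}},\qquad\nu_j=\frac{B_{j*}}{B_{j0}},\qquad
 \Theta=B_{0k}B_{k\ell}B_{\ell0},\qquad\bar\Theta=B_{0\ell}B_{\ell k}B_{k0}.
\]
Then $G_j=(\lambda_j+\nu_j)F_j$ and $\tilde F_j=(\lambda_j-\nu_j)F_j$, while (\ref{cycles}) gives
\[
 H=-B_{k\ell}B_{\ell k},\qquad H'=\Theta+\bar\Theta,\qquad
 \dot H=(\lambda_k+\nu_\ell)\Theta+(\lambda_\ell+\nu_k)\bar\Theta.
\]
Consequently
\[
 2\dot H-(\lambda_k+\nu_k+\lambda_\ell+\nu_\ell)H'=(\lambda_k-\nu_k-\lambda_\ell+\nu_\ell)(\Theta-\bar\Theta).
\]
Multiplied by $F_kF_\ell$, this reads
\[
 2F_kF_\ell\dot H-(F_kG_\ell+F_\ell G_k)H'=\{F_k,F_\ell\}\,(\Theta-\bar\Theta).
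\]
Finally $\Theta\bar\Theta=-F_kF_\ell H$, so $(\Theta-\bar\Theta)^2=H'^{\,2}+4F_kF_\ell H$. Squaring gives
(\ref{PDE1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:many}]
By (\ref{full}), $Q-W$ is a sum of functions each involving at most one $b_i$. So $Q$ and $W$ have the same mixed
derivatives. Relabel the four chosen indices $1,2,3,4$. By Proposition \ref{prop:B}, $W_{rs}=-B_{rs}B_{sr}$, and
$T_r$ is the sum of the products of $B$ along the two $3$-cycles which avoid $r$. Thus (\ref{PDE2}) is Nanson's
relation for $B$. We include its verification.

For $s=2,3,4$, let $X_s$ be the sum of the products of $B$ along the two $4$-cycles in which $1$ and $s$ are
opposite. We claim that the matrix in (\ref{PDE2}) annihilates the vector $(X_2,X_3,X_4,1)^\top$. Its first three
columns correspond to the pairings $12|34$, $13|24$, $14|23$, so by symmetry it suffices to treat the first row.
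All terms of the resulting identity have the same degree in each row and in each column of $B$. We may therefore
assume $B_{1s}=B_{s1}=1$ for $s=2,3,4$, and the claim becomes
\begin{equation}\label{Nanson}
 T_2X_2+T_3X_3+T_4X_4=T_2T_3T_4+2T_1.
\end{equation}
Now $T_4=B_{23}+B_{32}$ and $X_4=B_{24}B_{43}+B_{34}B_{42}$, and similarly for $s=2,3$. The product $T_2T_3T_4$ is
a sum over the eight orientations of the triangle $234$; the two cyclic ones give $T_1$. The product $T_sX_s$
equals $T_1$ plus the two acyclic orientations in which $s$ is the middle vertex. Summing over $s$ proves
(\ref{Nanson}).
\end{proof}

\begin{remark}\label{rem:nontrivial}
{\rm Equation (\ref{PDE2}) remains a non-trivial PDE after the replacement (\ref{subst}), as long as some
$E_k\neq\BR$. Indeed, the determinant is a non-zero polynomial, equal to $2T_1^4(W_{12}W_{13}W_{14})^2$ when
$T_2=T_3=T_4=0$. In a non-trivial linear relation among the operators (\ref{subst}), the coefficients must be
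constant on $\SR$ and constant on $\TR$, and both constants are non-zero because $\Gamma$ has positive entries. So
any three of the operators are independent. Viewing the four chosen ones as linear forms, and setting two of them,
respectively one of them, equal to zero, we see that their six products in pairs, respectively their four products
in triples, are linearly independent.}
\end{remark}

\section{There is no equation of order two}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
If all targets are simple, (\ref{R}) gives $\pl_zD=\sum_\TR\pl_j^2D$. By (\ref{ratio}) and (\ref{dilation}), this
is a second-order equation for $\BP_n$ of the stated kind. The case of simple starting points is symmetric. From
now on, some starting point and some target are multiple.

Use the variables $b_{1-q},\dots,b_p,y,z$ if $m\geq2$, and $b_1,\dots,b_p,z$ if $m=q=1$. Let $J$ be the vector
consisting of $\ln|D|$ and of the first and second derivatives of $D$ in these variables, divided by $D$, at
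$y=z=0$. By (\ref{dilation}), $\pl_y$ and $\pl_y^2$ act on $\ln\BP_n$ as $-\vr_0$ and $\vr_0^2-2\vr_0$, and likewise
for $z$. Together with (\ref{ratio}), this shows that $J$ and (\ref{jet}) are related by a diffeomorphism which
does not depend on $\BE$. So it suffices to prove that the values of $J$ have non-empty interior.

By the rules which led to (\ref{R}), each of these derivatives of $D$ is a fixed linear combination of minors of
$\hat M$. We may thus regard $J$ as a function on $\{\det M\neq0\}$ in a linear space $\MR$ of matrices. For
$m\geq2$, let $\MR$ consist of all matrices of the size of $\hat M$. For $m=q=1$, let it consist of the block
Hankel matrices $\hat M_{(0,r),(j,s)}=h_{j,r+s}$.

\medskip\noindent{\em Step 1: The matrices $\hat M$ coming from windows contain an open subset of $\MR$.}
If $\varphi_1,\dots,\varphi_r$ are linearly independent continuous functions, then the vectors
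$(\int_E\varphi_\alpha)_\alpha$ contain an open set. To see this, choose points with
$\det\varphi_\alpha(x_{\alpha'})\neq0$ and take $E=\bigcup[x_{\alpha'},x_{\alpha'}+\delta_{\alpha'}]$; the Jacobian
with respect to the $\delta_{\alpha'}$ is non-zero when they are small. For $m=q=1$, apply this to the functions
$w^re^{(b_0+b_j)w-w^2/2}$.

For $m\geq2$, take $E_2=\dots=E_{m-1}=\BR$. Then, for some constants $C,\alpha,\alpha'$ and $\eta\neq0$,
\[
 \hat M_{\rho\sigma}=C\int_{E_1}f_\rho(x)g_\sigma(x)e^{-\alpha x^2}dx,\qquad
 g_\sigma(x):=\int_{E_m}f_\sigma(x')e^{-\alpha'x'^2+\eta xx'}dx'.
\]
We need an $E_m$ for which the products $f_\rho g_\sigma$ are linearly independent. Choose $N+4p$ points $x'_t$
such that the numbers $b_i+\eta x'_t$, $i\in\SR$, are all distinct, and put $E_m=\bigcup[x'_t,x'_t+\delta]$. The
matrix $(f_\sigma(x'_t))$ is invertible by the Chebyshev property. Hence the limits of $f_\rho g_\sigma/\delta$ as
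$\delta\to0$ form a basis of the span of the independent functions $x^re^{(b_i+\eta x'_t)x}$. Independence is
witnessed by a non-zero determinant of values, so it persists for small $\delta>0$.

\medskip\noindent{\em Step 2: The derivatives in $b_1,\dots,b_p,z$.}
For $j\in\TR$ and $0\leq r\leq3$, restrict the column $(j,n_j+r)$ of $\hat M$ to the rows of $M$, and write it as
$M\xi_{jr}$. Denote by $\xi(k,s)$ the coordinate of index $(k,n_k-s)$ of a vector $\xi$. By (\ref{R}) and Cramer's
rule, for $j\neq k$ in $\TR$,
\begin{equation}\label{first}
\begin{gathered}
 \frac{\pl_jD}D=\xi_{j0}(j,1),\qquad
 \frac{\pl_j\pl_kD}D=\xi_{j0}(j,1)\,\xi_{k0}(k,1)-\xi_{j0}(k,1)\,\xi_{k0}(j,1),\\
 \frac{\pl_zD-\sum_\TR\pl_j^2D}D=2\sum_{j:\,n_j\geq2}\xi_{j0}(j,2).
\end{gathered}
\end{equation}
The last sum is not empty. So the map from the vectors $\xi_{j0}$ to the quantities (\ref{first}) is onto, and it
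is a submersion wherever all $\xi_{j0}(k,1)\neq0$. Next,
\begin{equation}\label{second}
 \frac{\pl_j^2D}D=\xi_{j1}(j,1)+\cdots,\quad
 \frac{\pl_j\pl_zD}D=\xi_{j2}(j,1)+\cdots,\quad
 \frac{\pl_z^2D}D=\sum_{j\in\TR}\xi_{j3}(j,1)+\cdots,
\end{equation}
where the dots involve only vectors $\xi_{kr}$ with a smaller second index. Indeed, a total shift of $r+1$ can
produce the column $(j,n_j+r)$ only by acting entirely on the column $(j,n_j-1)$.

\medskip\noindent{\em Step 3: For $m\geq2$, the function $J$ is onto.}
Fix an invertible $M$ with no zero cofactor. The $\xi_{jr}$ are then arbitrary, so the quantities (\ref{first})
and (\ref{second}) can be given any values. In the same way, the extra rows, restricted to the columns of $M$, give
any values to the derivatives in $y$ and the $b_i$, $i\in\SR$. The remaining entries
$\zeta^{rs}_{ij}:=\hat M_{(i,n_i+r),(j,n_j+s)}$ occur only in the four groups of mixed derivatives
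\[
 \pl_i\pl_jD,\qquad\pl_y\pl_jD,\qquad\pl_i\pl_zD,\qquad\pl_y\pl_zD\qquad(i\in\SR,\ j\in\TR).
\]
Assign to these the entries $\zeta^{00}_{ij}$, $\zeta^{10}_{0j}$, $\zeta^{01}_{i1}$, $\zeta^{11}_{01}$. Each entry
occurs linearly in its own derivative, with a cofactor of $M$ as coefficient, and it occurs in no other derivative
of the same or an earlier group. So the mixed derivatives are arbitrary too. Finally, multiplying $\hat M$ by a
constant adjusts $\ln|D|$ and changes none of the ratios.

\medskip\noindent{\em Step 4: For $m=q=1$, the image of $J$ has non-empty interior.}
Given vectors $\xi_{10},\dots,\xi_{p0}\in\BR^N$, define a matrix $C$ by
\[
 Ce_{(j,s)}=e_{(j,s+1)}\quad(s<n_j-1),\qquad Ce_{(j,n_j-1)}=\xi_{j0}.
\]
One choice makes $C$ a single Jordan block. Hence $C$ has a cyclic vector for a dense open set of choices. Take
such a choice and a cyclic vector $v$ with no zero coordinate. Define a row vector $\theta$ by
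$\theta C^rv=\delta_{r,N-1}$ for $0\leq r<N$, and set
\[
 h_{j,r}:=\theta C^re_{(j,0)}\qquad(0\leq r<N+n_j).
\]
Row $r$ of $M$ is then $\theta C^r$. The matrix $(\theta C^{r+s}v)_{0\leq r,s<N}$ is anti-triangular with ones on
the anti-diagonal, so $M$ is invertible. The column $(j,n_j)$ restricts to $M\xi_{j0}$, as required, and $v$ is the
last column of $M^{-1}$. By Step 2, the values of (\ref{first}) obtained in this way contain an open set.

For $r=1,2,3$, the moment $h_{j,N-1+n_j+r}$ is still free. It affects neither $M$, nor the $\xi_{kr'}$ with $r'<r$,
nor the $\xi_{kr}$ with $k\neq j$, and it enters $\xi_{jr}$ with coefficient $v$. As $v(j,1)\neq0$, the quantities
(\ref{second}) can be given any values, one group after another. So can $\ln|D|$, by scaling.

\medskip\noindent{\em Step 5: Conclusion.}
By Sard's theorem, $J$ is a submersion at some point of $\MR$. Its differential is rational in $\hat M$, so $J$ is
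a submersion on a dense open set. This set meets the open set found in Step 1, which ends the proof.
\end{proof}

\section{Examples}

In both examples $m=1$, so that $\Gamma=\gamma=1$, and we write $E=E_1$.

\subsection{One starting point and two target points}

Let $n_\pm$ particles be forced to the rescaled targets $\pm b$. This is the Gaussian ensemble with external
source of \cite{AvM}. The target operators in (\ref{subst}) are $\frac12(\pm\pl_b-\pl_E)$, while $'=-\pl_E$ and
$\vr_0=\vr_E-b\,\pl_b$. Thus
\begin{gather*}
 F_\pm=\tfrac12\pl_E(\pl_E\mp\pl_b)\ln\BP_n+n_\pm,\qquad
 G_\pm=\tfrac12(\vr_0-1)(\pl_E\mp\pl_b)\ln\BP_n\pm2n_\pm b,\\
 H=\tfrac14(\pl_E^2-\pl_b^2)\ln\BP_n+\frac{n_+n_-}{4b^2}.
\end{gather*}
In place of the fourth-order equation of \cite{AvM}, Theorem \ref{th:one} gives
\[
 \Bigl(2F_+F_-(2-\vr_0)H+(F_+G_-+F_-G_+)\pl_EH\Bigr)^2
 =\{F_+,F_-\}_{\pl_E}^2\Bigl((\pl_EH)^2+4F_+F_-H\Bigr).
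\]

\subsection{Two starting points and two target points}

Let the rescaled starting points be $\pm a$ and the rescaled targets $\pm b$, with any multiplicities. In
(\ref{PDE2}), the operators $\nabla_1,\dots,\nabla_4$ act on $\ln\BP_n$ as
\[
 \tfrac12(\pm\pl_a-\pl_E),\qquad\tfrac12(\pm\pl_b-\pl_E).
\]
The derivatives of $\ln|Z|$ are computed from (\ref{Z}) and then evaluated at $(-a,a,-b,b)$. The result is a
third-order PDE in $a$, $b$ and the boundary points of $E$, which is non-trivial by Remark \ref{rem:nontrivial}.

\section{Pearcey process with inliers}\label{sec:Pearcey}

To specify the contours in (\ref{kernel}), choose a real interval $[v_0-\eta,v_0+\eta]$, $\eta>0$, containing none
of the points $-u_\ell$. The variable $U$ runs upward along $v_0+\ii\BR$. The variable $V$ runs along two wedges:
one from $\infty e^{\ii\pi/4}$ through $v_0+\eta$ to $\infty e^{-\ii\pi/4}$, the other from
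$\infty e^{-3\ii\pi/4}$ through $v_0-\eta$ to $\infty e^{3\ii\pi/4}$. For $v_0=0$ this is the contour of
\cite{ADMV}, with its two halves pulled apart. The kernel does not depend on the choice, because the residue of the
integrand at $U=V$ is entire in $V$.

\begin{proof}[Proof of Theorem \ref{th:Pearcey}]
We deform the kernel, and then express the deformations through $\BE$, $\tau$ and $u$.

\medskip\noindent{\em Step 1: Positivity.}
The kernels $K_{ij}$ are entire in $X$ and $Y$. By Hadamard's bound, the Fredholm series (\ref{Fred}) is an entire
function of the boundary points, equal to $1$ when all intervals shrink to points. Being a limit of gap
probabilities, it is non-negative and does not increase when the $E_j$ grow. If it vanished for one $\BE$, it would
vanish for all larger ones, hence on an open set of boundary points, hence identically. So it is positive.

\medskip\noindent{\em Step 2: The deformation.}
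For small real $s=(s_1,\dots,s_4)$, replace $-U^4/4$ in $e_j(U,Y)$ by
\[
 P(U):=-U^4/4+s_1U+s_2U^2+s_3U^3+s_4U^4,
\]
and keep the Gaussian term of (\ref{kernel}) as it is. The integrands still decay like the exponential of a
negative quartic. So $\BQ$ extends to a smooth function of $s$, $\tau$, $u$ and the boundary points, and $1-K$
remains invertible. Subscripts on $\BQ$ will denote derivatives in the $s_k$.

On the disjoint union of the $E_j$, define
\[
 \phi_r(i,X):=\frac1{2\pi\ii}\int\frac{V^r\,dV}{e_i(V,X)},\qquad
 \psi_r(j,Y):=\frac1{2\pi\ii}\int U^re_j(U,Y)\,dU,
\]
and put $\om_{ab}:=\langle\psi_a,(1-K)^{-1}\phi_b\rangle$, the pairing being bilinear. Since
$(U^k-V^k)/(U-V)=\sum_{r+r'=k-1}V^rU^{r'}$, we have
\[
 \frac{\pl K}{\pl s_k}=\sum_{r+r'=k-1}\phi_r\otimes\psi_{r'},\qquad
 \frac{\pl\psi_a}{\pl s_k}=\psi_{a+k},\qquad\frac{\pl\phi_b}{\pl s_k}=-\phi_{b+k}.
\]
The rank of $\pl K/\pl s_k$ is thus at most $k$, whatever the number of times. It follows that
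\begin{equation}\label{omega}
 \BQ_k=-\sum_{r+r'=k-1}\om_{rr'},\qquad
 \frac{\pl\om_{ab}}{\pl s_k}=\om_{a+k,b}-\om_{a,b+k}+\sum_{r+r'=k-1}\om_{ar}\,\om_{r'b}.
\end{equation}
By Lemma \ref{lem:KP} of the Appendix, (\ref{omega}) implies the first two KP equations,
\begin{equation}\label{KP}
 \BQ_{1111}+6\BQ_{11}^2+3\BQ_{22}-4\BQ_{13}=0,\qquad
 \BQ_{1112}+6\BQ_{11}\BQ_{12}+2\BQ_{23}-3\BQ_{14}=0.
\end{equation}

\medskip\noindent{\em Step 3: The Virasoro constraints.}
The Gaussian term depends only on $X-Y$ and $\tau_j-\tau_i$. Increasing $s_1$ by $h$ is therefore the same as
translating all $E_j$ by $-h$, and increasing $s_2$ by $h$ is the same as increasing all $\tau_j$ by $2h$. Hence,
for all $s$,
\begin{equation}\label{V12}
 \BQ_1=-\pl_\BE\BQ,\qquad\BQ_2=2\pl_\tau\BQ.
\end{equation}

Write $\BQ=\BQ(P,u,\tau,E_j)$; adding a constant to $P$ has no effect. Substitute $U\mapsto U+h$ and
$V\mapsto V+h$ in the double integral. With $g_j(Y):=e^{\tau_jh^2/2-hY}$, one finds
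\[
 K^{P,u}_{ij}(X,Y)=\frac{g_j(Y)}{g_i(X)}\,K_{ij}^{P(\cdot+h),\,u+h}(X-h\tau_i,\,Y-h\tau_j).
\]
The Gaussian term obeys this relation too, because for $t=\tau_j-\tau_i$,
\[
 -\frac{(Y-X-ht)^2}{2t}+\frac{th^2}2-h(Y-X)=-\frac{(Y-X)^2}{2t}.
\]
Conjugation does not change the determinant, so
$\BQ(P,u,\tau,E_j)=\BQ(P(\cdot+h),u+h,\tau,E_j-h\tau_j)$.

Similarly, the substitution $U\mapsto\lambda U$, $V\mapsto\lambda V$ and Brownian scaling give
\[
 K_{ij}^{P,u,\tau}(X,Y)=\lambda\,K_{ij}^{P(\lambda\,\cdot),\,u/\lambda,\,\lambda^2\tau}(\lambda X,\lambda Y),
\]
so $\BQ(P,u,\tau,E_j)=\BQ(P(\lambda\,\cdot),u/\lambda,\lambda^2\tau,\lambda E_j)$.

Differentiate these two identities at $h=0$ and $\lambda=1$. At $s=0$ we have $P'(U)=-U^3$ and $UP'(U)=-U^4$.
Therefore
\begin{equation}\label{V34}
 \BQ_3=\DR\BQ,\qquad\BQ_4=\ER\BQ\qquad\mbox{on the locus }s=0.
\end{equation}

\medskip\noindent{\em Step 4: The PDEs.}
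By (\ref{V12}), every derivative in $s_1$ or $s_2$ in (\ref{KP}) can be replaced by $-\pl_\BE$ or $2\pl_\tau$.
These operators are tangent to the locus $s=0$. Each term contains at most one derivative in $s_3$ or $s_4$, so
(\ref{V34}) applies, and at $s=0$
\[
 \BQ_{13}=-\pl_\BE\DR\BQ,\qquad\BQ_{23}=2\pl_\tau\DR\BQ,\qquad\BQ_{14}=-\pl_\BE\ER\BQ.
\]
The equations (\ref{KP}) become $\BY_1=0$ and $-\BY_2=0$. In $2\pl_\tau\BY_1-\pl_\BE\BY_2$ the fifth-order terms
cancel, leaving
\[
 3\pl_\BE^2\ER\BQ+12\pl_\BE\pl_\tau\DR\BQ+24\pl_\tau^3\BQ
 +12\bigl\{\pl_\BE\pl_\tau\BQ,\pl_\BE^2\BQ\bigr\}_{\pl_\BE}.
\]
Since $\pl_\BE^2\ER=(\ER+2)\pl_\BE^2$ and $\pl_\BE\pl_\tau\DR=\DR\pl_\BE\pl_\tau-\pl_\BE^2$, this equals $3\BX$.
\end{proof}

\section{Appendix: the two KP equations}

That Fredholm determinants with this type of dependence on parameters solve KP is well known; see P\"oppe and
Sattinger \cite{PS}, and Quastel and Remenik \cite{QR} for a probabilistic use. We check directly the two equations
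needed above.

\begin{lemma}\label{lem:KP}
The relations (\ref{omega}) imply (\ref{KP}).
\end{lemma}

\begin{proof}
In this proof $\pl_k=\pl/\pl s_k$ and $'=\pl_1$. Put $w=\om_{00}$, $A=\om_{10}$, $B=\om_{01}$, $d_1=A-B$ and
$d_2=\om_{20}-2\om_{11}+\om_{02}$. Then $\BQ_1=-w$ and $\BQ_2=-(A+B)$, so we must show
\begin{align}
 w'''-6w'^{\,2}&=4\pl_3w-3\pl_2(A+B),\label{A1}\\
 \pl_2w''-6w'\pl_2w&=3\pl_4w-2\pl_3(A+B).\label{A2}
\end{align}
From (\ref{omega}), $w'=d_1+w^2$ and $d_1'=d_2+wd_1$, whence $w''=d_2+3wd_1+2w^3$. The left-hand sides of
(\ref{A1}) and (\ref{A2}) are therefore
\[
 d_2'+3wd_2-3d_1^2\qquad\mbox{and}\qquad\pl_2d_2+3w\,\pl_2d_1-3d_1\pl_2w.
\]
Again from (\ref{omega}),
\begin{align*}
 d_2'&=\om_{30}-3\om_{21}+3\om_{12}-\om_{03}+w(\om_{20}+\om_{02})-2AB,\\
 \pl_2w&=\om_{20}-\om_{02}+w(A+B),\\
 \pl_2A&=\om_{30}-\om_{12}+w\om_{11}+A^2,\\
 \pl_2B&=\om_{21}-\om_{03}+w\om_{11}+B^2,\\
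 \pl_3w&=\om_{30}-\om_{03}+w(\om_{20}+\om_{02})+AB,\\
 \pl_2d_2&=\om_{40}-2\om_{31}+2\om_{13}-\om_{04}+w(\om_{21}+\om_{12})+A\om_{20}+B\om_{02}-2(A+B)\om_{11},\\
 \pl_3A&=\om_{40}-\om_{13}+w\om_{12}+A(\om_{20}+\om_{11}),\\
 \pl_3B&=\om_{31}-\om_{04}+w\om_{21}+B(\om_{11}+\om_{02}),\\
 \pl_4w&=\om_{40}-\om_{04}+w(\om_{30}+\om_{03})+A\om_{02}+B\om_{20}.
\end{align*}
On substitution, both sides of (\ref{A1}) equal
\[
 \om_{30}-3\om_{21}+3\om_{12}-\om_{03}+w(4\om_{20}-6\om_{11}+4\om_{02})+4AB-3A^2-3B^2,
\]
and both sides of (\ref{A2}) equal
\begin{align*}
 &\om_{40}-2\om_{31}+2\om_{13}-\om_{04}+w(3\om_{30}-2\om_{21}-2\om_{12}+3\om_{03})\\
 &\qquad+A(3\om_{02}-2\om_{11}-2\om_{20})+B(3\om_{20}-2\om_{11}-2\om_{02}).
\end{align*}
This proves the lemma.
\end{proof}

\end{document}
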